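\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\avg}{avg}

\title{FPRAS for Hypergraph Matchings beyond the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted matchings in hypergraphs include both the hardcore model and the monomer-dimer model. On hypergraphs with degree at most $k+1$ and edge size at most $d+1$, their partition function can be approximated efficiently below the uniqueness threshold $\lambda_c$ of the regular hypertree, and is NP-hard to approximate above roughly $2\lambda_c$. It has been open since 2015 whether $\lambda_c$ is the boundary of approximability, as it is for the hardcore model ($k=1$). We show that it is not, for any $k,d\ge2$. There is an absolute constant $\delta>0$ such that the Glauber dynamics mixes rapidly on \emph{every} such hypergraph for $\lambda\le(1+\delta)\lambda_c$, with a time bound independent of $k$ and $d$. This gives an FPRAS inside the non-uniqueness region, and also one for counting 3D matchings of maximum degree $5$. The same proof passes the uniqueness threshold of the hardcore model on all regular graphs that are spectrally far from bipartite. For hypergraphs with large edges and no dense short cycles, we obtain rapid mixing asymptotically up to $\frac{2k}{k+1}\lambda_c$, which is the known hardness bound for odd $k$.
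\end{abstract}

\section{Introduction}

For anti-ferromagnetic two-spin systems on graphs of bounded degree, the complexity of approximate counting is decided by a phase transition on the infinite regular tree. Correlation decay gives a fully polynomial-time approximation scheme (FPTAS) when the Gibbs measure is unique~\cite{Wei06,LLY13}, and the problem is NP-hard when it is not~\cite{Sly10,SS14,GSV16}. Lu, Yang and Zhang~\cite{LYZ16} extended the algorithmic half of this picture to the hardcore model on hypergraphs. They closed their discussion with a question about \emph{hypergraph matchings}: is the uniqueness condition of that model also its boundary of approximability?

In this paper we answer the question. Consider hypergraphs with maximum degree at most $k+1$ and edges of size at most $d+1$, and give a matching $M$ the weight $\lambda^{|M|}$. The case $k=1$ is the hardcore model on graphs of degree at most $d+1$. The case $d=1$ is the monomer-dimer model, which has no phase transition.

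The closest earlier work is by Song, Yin and Zhao~\cite{SYZ19}, following results on the unweighted case~\cite{DKRS14,LL15}. They proved that the Gibbs measure on the infinite regular hypertree is unique if and only if
\[
\lambda\le\lambda_c=\lambda_c(k,d)=\frac{d^d}{k(d-1)^{d+1}}.
\]
They gave an FPTAS for $\lambda<\lambda_c$, and proved NP-hardness for $\lambda>\frac{2k}{k+1}\lambda_c$ ($k$ odd) and $\lambda>2\lambda_c$ ($k$ even). They also showed that for $k\ge2$ the extremal measures on the hypertree cannot be realized by finite hypergraphs. This blocks the usual hardness proof but gives no algorithm. Above $\lambda_c$ the marginal probabilities really do depend on distant boundary conditions, so an algorithm cannot rest on spatial mixing.

Chen, Chen, Chen, Yin and Zhang~\cite{CCCYZ25} recently proved rapid mixing for the hardcore model when $\lambda<1/(|\lambda_{\min}|-1)$, where $\lambda_{\min}$ is the least adjacency eigenvalue. This passes the uniqueness threshold on special instances, such as random regular graphs of large degree and linear hypergraphs of large degree. On the whole family above it gives only about $2/(kd)$, which is less than $\lambda_c\approx\ee/(kd)$.

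\subsection{Our results}

Our main result holds for all hypergraphs in the family. Parallel edges, large overlaps and short cycles are all allowed. We write $m$ for the number of edges.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that the following holds for all $k,d\ge2$ and $\lambda\le(1+\delta)\lambda_c(k,d)$. On every hypergraph with maximum degree at most $k+1$ and edge size at most $d+1$, the Glauber dynamics for matchings has relaxation time $O(m)$, with an absolute implied constant. Consequently there is a fully polynomial-time randomized approximation scheme (FPRAS) for the partition function, whose running time does not depend on $k$ or $d$ except through the input size.
\end{theorem}

So, assuming $\mathsf{NP}\ne\mathsf{RP}$, the uniqueness threshold is the boundary of approximability exactly when $k=1$. For fixed $k,d,\lambda$ the mixing time is $O(m\log m)$.

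One special case is counting matchings in $3$-uniform hypergraphs of maximum degree $5$. Here $d=2$, $k=4$ and $\lambda_c=1$. Degree $4$ was solved in~\cite{LL15}, while for degree $5$ the method of~\cite{SYZ19} approximates only the logarithm of the count. Theorem~\ref{thm:main} gives an FPRAS.

The proof uses only that these instances are far from bipartite. When $k=1$ we can assume this instead.

\begin{theorem}\label{thm:graph}
For every $\eta\in(0,1]$ there is $\delta>0$ such that the following holds for all $\Delta\ge3$. If a $\Delta$-regular graph on $n$ vertices has $\lambda_{\min}\ge-(1-\eta)\Delta$, then the Glauber dynamics for the hardcore model has relaxation time $O_\eta(n)$ whenever $\lambda\le(1+\delta)\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}$.
\end{theorem}

The criterion of~\cite{CCCYZ25} passes the uniqueness threshold only when $|\lambda_{\min}|$ is below about $\Delta/\ee$. By Friedman's theorem~\cite{Fri08}, Theorem~\ref{thm:graph} applies with $\eta=1/20$ to random $\Delta$-regular graphs for \emph{every} $\Delta\ge3$.

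Our last result locates the transition when short cycles are not dense. Call a hypergraph \emph{$\alpha$-sparse} if, for any two edges with different vertex sets, at most $\alpha(k+1)(d+1)$ edges meet both. No girth is assumed, and parallel edges are allowed.

\begin{theorem}\label{thm:sparse}
For every $\eps\in(0,1)$ there is $\alpha>0$ such that the following holds for all $k\ge1$ and $d\ge1/\alpha$. On every $\alpha$-sparse hypergraph with maximum degree at most $k+1$ and edge size at most $d+1$, the Glauber dynamics has relaxation time $O(m/\eps)$, and there is an FPRAS, whenever
\[
\lambda\le(1-\eps)\frac{2\ee}{(k+1)(d+1)}.
\]
\end{theorem}

As $d\to\infty$, the right side is $(1-\eps+o(1))\frac{2k}{k+1}\lambda_c$. For odd $k$ this matches the hardness bound of~\cite{SYZ19}, and the constant $2\ee$ cannot be improved for the Glauber dynamics even on sparse instances (see the end of Appendix~\ref{app:sparse}).

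\subsection{Our techniques}

We bound the largest eigenvalue $\chi(\lambda)$ of the normalized covariance matrix, a form of spectral independence~\cite{ALO20}. At $\lambda=(1-\eps)\lambda_c$, correlation decay gives $\chi=O(1/\eps)$. On the other hand, the trickle-down inequality of~\cite{CCCYZ25} shows that a bound at one activity persists over a further relative distance of order $1/\chi$. These two facts just fail to cross $\lambda_c$. Our main step is to prove $\chi=O(\eps^{-2/3})$, which is enough.

At the critical fixed point, the linearized tree recursion is $-B$, where $B$ is the non-backtracking random walk on the hypergraph. Correlation decay adds up the norms of the powers of $B$. The quantity that matters, however, is $(I+B)^{-1}$. It is bounded on every finite hypergraph with $k\ge2$, because three edges through one vertex cannot have pairwise opposite signs. This is a quantitative form of the obstruction found in~\cite{SYZ19}.

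The real computation tree is not at the fixed point. We therefore solve the ideal linear system first, subtract its solution, and apply correlation decay only to the remainder. A node at distance $\rho$ from the fixed point creates an error of order $\rho$, but its contraction improves from $1-\Omega(\eps)$ to $1-\Omega(\eps+\rho^2)$. Since $\rho/(\eps+\rho^2)\le\eps^{-1/2}$, the remainder is much smaller than $1/\eps$. Short cycles need no special treatment. The recursion is that of~\cite{Wei06,SYZ19}, the potential function comes from~\cite{LLY13}, and measuring contraction in an $\ell^q$ norm follows~\cite{SSSY17}.

Theorem~\ref{thm:sparse} has a separate proof, based on the Bochner identity for birth-and-death dynamics~\cite{BCDP06,KKO13}. The factor $2$ comes from a bound on the Laplacian of the intersection graph. The factor $\ee$ comes from the nearly Poisson law of the matching around an edge, as in the analysis of graphs of large girth in~\cite{EHSVY19}.

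\subsection{Discussion and open problems}

We do not determine the exact threshold for the whole family. The constant $\delta$ given by our proof is very small, and we have not tried to optimize it. Theorem~\ref{thm:sparse} suggests that for odd $k$ the threshold is $\frac{2k}{k+1}\lambda_c$. Proving this would require handling dense short cycles without taking the worst case over computation trees. In particular, 3D matchings of maximum degree $6$ to $9$ remain open.

Our algorithms are randomized. It would be interesting to find an FPTAS above $\lambda_c$, where a marginal probability is no longer determined by a local neighborhood.

\section{Preliminaries}

\subsection{Hypergraph matchings}

A hypergraph $H=(V,\cE)$ has a multiset $\cE$ of nonempty edges. We identify a set $K\subseteq\cE$ with the sub-hypergraph it forms. Let $N[e]$ be the set of edges that meet $e$, including $e$ itself. A matching is a set of pairwise disjoint edges. The partition function is $Z(K)=\sum_M\lambda^{|M|}$, summed over matchings $M\subseteq K$, and the Gibbs measure is $\mu_{K,\lambda}(M)=\lambda^{|M|}/Z(K)$. We write $\sigma_e$ for the indicator of $e\in M$, and $p_e=\E\sigma_e$.

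Let $\chi_K(\lambda)$ be the largest eigenvalue of $\mathrm{diag}(p)^{-1}\Cov(\sigma)$ under $\mu_{K,\lambda}$. Equivalently, it is the least number with
\[
\Var\Big(\sum_e x_e\sigma_e\Big)\le\chi_K(\lambda)\sum_ep_ex_e^2\qquad\text{for all }x\in\mathbb R^K.
\]
For a fixed $H$, define $\chi(\lambda)=\max\{1,\max_{\varnothing\ne K\subseteq\cE}\chi_K(\lambda)\}$.

The \emph{Glauber dynamics} picks a uniformly random edge $e$ and resamples $\sigma_e$ given the other edges. Its Dirichlet form is $\cD(F)/((1+\lambda)m)$, where
\[
\cD(F)=\E\sum_{e\in M}\big(F(M)-F(M-e)\big)^2 .
\]
Thus an inequality $\Var F\le C\,\cD(F)$ for all $F$ bounds the relaxation time by $C(1+\lambda)m$.

\subsection{Frustrated hypergraphs}

Let $k\ge1$ and $d\ge2$. Call $H$ \emph{regular} if every vertex has degree exactly $k+1$ and every edge has size exactly $d+1$. An \emph{incidence} is a pair $(e,v)$ with $v\in e$. On functions $z$ of incidences, define
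\[
(Sz)(e,v)=\frac1k\sum_{f\ni v,\ f\ne e}z(f,v),\qquad
(Tz)(e,v)=\frac1d\sum_{u\in e,\ u\ne v}z(e,u),\qquad B=TS.
\]
Let $\Pi$ average over all $d+1$ incidences of each edge, so that $T=\Pi-\frac1d(I-\Pi)$. The operators $S,T,\Pi$ are symmetric and doubly stochastic. Hence they and $B$ are contractions in every $\ell^q$. We regard a vector $x\in\mathbb R^\cE$ as the function $(e,v)\mapsto x_e$, and take all norms over incidences.

A regular hypergraph is \emph{$\eta$-frustrated} if
\[
\langle x,Sx\rangle\ge-(1-\eta)\|x\|_2^2\qquad\text{for all }x\in\mathbb R^\cE.
\]
The eigenvalues of $S$ are $1$ and $-1/k$. So \emph{every regular hypergraph with $k\ge2$ is $\frac12$-frustrated.} We prove the following general statement.

\begin{theorem}\label{thm:general}
For every $\eta\in(0,1]$ there are $\delta\in(0,\frac12]$ and $C>0$, depending only on $\eta$, such that the following holds. If $H$ is regular and $\eta$-frustrated and $\lambda\le(1+\delta)\lambda_c$, then $\chi(\lambda)\le C$, and $\Var F\le C\,\cD(F)$ under $\mu_{K,\lambda}$ for every $K\subseteq\cE$ and every $F$.
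\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:graph} follow by standard arguments, given in Appendix~\ref{app:main}. From now on, $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Matchings beyond the Uniqueness Threshold}

Throughout this section $H$ is regular.

\subsection{Recursion for marginal ratios}

For $e\in K$, let $R_K(e)=p_e/(1-p_e)$ under $\mu_{K,\lambda}$. A \emph{state} is a triple $(K,e,v)$ in which $e$ is the only edge of $K$ containing $v$.

Given a state, let $u_1,\dots,u_d$ be the other vertices of $e$, and let $f_{i1},\dots,f_{ik}$ be the edges of $H$ at $u_i$ other than $e$. Obtain $K_i$ from $K-e$ by deleting all edges that contain one of $u_1,\dots,u_{i-1}$. Call the pair $ij$ \emph{present} if $f_{ij}\in K_i$. In that case, obtain $K_{ij}$ from $K_i$ by deleting all edges at $u_i$ except $f_{ij}$. Then $(K_{ij},f_{ij},u_i)$ is again a state. Put
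\[
y=kR_K(e),\qquad
y_{ij}=\begin{cases}kR_{K_{ij}}(f_{ij})&\text{if $ij$ is present,}\\0&\text{otherwise,}\end{cases}
\qquad s_i=\frac1k\sum_{j}y_{ij}.
\]

\begin{lemma}[\cite{SYZ19}]\label{lem:rec}
For every state,
\begin{equation}\label{eq:rec}
y=k\lambda\prod_{i=1}^d\frac1{1+s_i}.
\end{equation}
For an arbitrary $e\in K$, the same holds with $i$ ranging over all $d+1$ vertices of $e$. Both formulas remain true when edges have individual activities, with $\lambda$ replaced by the activity of $e$.
\end{lemma}

\begin{proof}
A matching of $K_i$ either leaves $u_i$ uncovered or contains exactly one $f_{ij}$. Since $K_{ij}-f_{ij}=K_{i+1}$, this gives $Z(K_i)=(1+s_i)Z(K_{i+1})$. The product telescopes to $R_K(e)=\lambda Z(K\setminus N[e])/Z(K-e)$.
\end{proof}

Fix $x\in\mathbb R^\cE$. Give each edge $f$ the activity $\lambda\ee^{tx_f}$, and let $\gamma_K(e)$ be the derivative of $\log R_K(e)$ at $t=0$. Then
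\begin{equation}\label{eq:cov}
\Cov\Big(\sigma_e,\sum_{f\in K}x_f\sigma_f\Big)=p_e(1-p_e)\gamma_K(e).
\end{equation}
For a state, write $\gamma=\gamma_K(e)$ and $\gamma_{ij}=\gamma_{K_{ij}}(f_{ij})$, with $\gamma_{ij}=0$ if $ij$ is absent. Differentiating~\eqref{eq:rec} gives
\begin{equation}\label{eq:lin}
\gamma=x_e-\avg_{ij}\,\omega_{ij}\gamma_{ij},\qquad \omega_{ij}=\frac{d\,y_{ij}}{1+s_i},
\end{equation}
where the average is over all $dk$ pairs.

\paragraph{The uniqueness condition.}
At $\lambda=\lambda_c$, the recursion~\eqref{eq:rec} has the fixed point $y=1/(d-1)$. There every $\omega_{ij}$ equals $1$, and~\eqref{eq:lin} takes the form $(I+B)\gamma=x$. We also note that $dk\lambda_c=(\frac d{d-1})^{d+1}\le8$. So for $\lambda\le\lambda_c$, all the values $y$ and $y_{ij}$ lie in $[0,8/d]$.

\subsection{Crossing the threshold}

The key estimate is that $\chi$ grows more slowly than $1/\eps$ as $\lambda$ approaches $\lambda_c$.

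\begin{lemma}\label{lem:key}
If $H$ is $\eta$-frustrated, $\eps\in(0,1)$ and $\lambda\le(1-\eps)\lambda_c$, then $\chi(\lambda)\le C\eta^{-2}\eps^{-2/3}$.
\end{lemma}

We prove it in the next subsection. The following lemma comes from the theory of field dynamics~\cite{CFYZ21,CE22,CCCYZ25}. Appendix~\ref{app:thin} gives a proof in the form we need.

\begin{lemma}\label{lem:thin}
\begin{enumerate}
\item The function $\lambda\mapsto\frac1\lambda\big(1-\frac1{\chi(\lambda)}\big)$ is non-increasing on $(0,\infty)$ and is at most $k(d+1)$.
\item Under any $\mu_{K,\lambda}$ we have $\Var F\le\exp\big(\int_0^1\frac{\chi(\theta\lambda)-1}{\theta}\,d\theta\big)\,\cD(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $\delta\in(0,\frac12]$, depending only on $\eta$, so small that the bound of Lemma~\ref{lem:key} with $\eps=\delta$ is at most $1/(8\delta)$. Put $\lambda_0=(1-\delta)\lambda_c$. Then $\chi\le1/(8\delta)$ on $(0,\lambda_0]$. For $\lambda_0\le\lambda\le(1+\delta)\lambda_c$, part 1 of Lemma~\ref{lem:thin} gives
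\[
\frac1{\chi(\lambda)}\ \ge\ \frac1{\chi(\lambda_0)}-\Big(\frac\lambda{\lambda_0}-1\Big)\ \ge\ 8\delta-\frac{2\delta}{1-\delta}\ \ge\ 4\delta.
\]
So $\chi\le1/(4\delta)$ on the whole range. Since $k(d+1)\lambda_c\le12$, part 1 also gives
\[
\chi(\theta\lambda)-1\le\chi(\theta\lambda)\,k(d+1)\theta\lambda\le 5\theta/\delta .
\]
By part 2, $\Var F\le\ee^{5/\delta}\cD(F)$.
\end{proof}

\subsection{Bounding the correlations}

We now prove Lemma~\ref{lem:key}. Fix the conjugate exponents $q=101$ and $r=101/100$. We first solve the linear system at the fixed point.

\begin{lemma}\label{lem:resolvent}
If $H$ is $\eta$-frustrated, then $I+B$ is invertible and $\|(I+B)^{-1}\|_{q\to q}\le C\eta^{-2}$.
\end{lemma}

\begin{proof}
Let $\|z\|_2=1$ and put $\xi=4-\|z-Bz\|_2^2$. By the parallelogram law,
\[
\|z+Bz\|_2^2+2(1-\|Bz\|_2^2)=\xi,
\]
and both terms on the left are nonnegative. Write $Sz=x+w$ with $x=\Pi Sz\in\mathbb R^\cE$. Then $Bz=x-w/d$. Since $x\perp w$ and $d\ge2$, we have $\|Bz\|_2^2\le1-\frac34\|w\|_2^2$, so $\|w\|_2\le\sqrt\xi$. It follows that
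\[
\|z+x\|_2=\|z+Bz+w/d\|_2\le\tfrac32\sqrt\xi,\qquad
\|x+Sx\|_2=\|S(z+x)-w\|_2\le\tfrac52\sqrt\xi.
\]
Frustration gives $\eta\|x\|_2\le\|x+Sx\|_2$, while $\|x\|_2\ge1-\frac32\sqrt\xi$. Hence $\eta\le4\sqrt\xi$.

So $Q=(I-B)/2$ has $\ell^2$ norm at most $(1-\eta^2/64)^{1/2}$. Its $\ell^\infty$ norm is at most $1$. By the Riesz--Thorin theorem, its $\ell^q$ norm is at most $(1-\eta^2/64)^{1/q}\le1-\eta^2/(64q)$. Now invert $I+B=2(I-Q)$ by the geometric series.
\end{proof}

We weight derivatives by $\Phi(y)=\sqrt{dy/(1+y)}$. In these coordinates the coefficients of~\eqref{eq:lin} become
\[
b_{ij}=\Phi(y)\,\frac{\sqrt{d\,y_{ij}(1+y_{ij})}}{1+s_i},
\]
which equals $\omega_{ij}\Phi(y)/\Phi(y_{ij})$ if $ij$ is present and $0$ otherwise. The usual contraction estimate bounds their average by $1$. We need a stronger version that gains from any deviation from the fixed point.

\begin{lemma}\label{lem:stable}
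Let $\lambda\le(1-\eps)\lambda_c$, let $y_{ij}\in[0,8/d]$ be arbitrary, and define $y$ by~\eqref{eq:rec}. Put $\rho^2=\avg_{ij}(\omega_{ij}-1)^2$. Then
\[
\Big(\avg_{ij}\,b_{ij}^r\Big)^{1/r}\le1-c(\eps+\rho^2).
\]
\end{lemma}

\begin{proof}
Rescale by setting $t_{ij}=dy_{ij}$, $\tau_i=ds_i$ and $\ell_i=d\log(1+s_i)$. All of these lie in $[0,8]$. Let $\ell$ be the average of the $\ell_i$, so that $y=k\lambda\ee^{-\ell}$. We use three concave functions on $[0,8]$, each with second derivative at most $-c$ uniformly in $d\ge2$.

\emph{Averaging over $j$.} Let $A(t)=W^{r/2}$, where $W=t(1+t/d)$. Then
\[
A''(t)=\tfrac r2\,W^{r/2-2}\Big(\tfrac r2-1+2(r-1)\tfrac Wd\Big)\le-c,
\]
because $W\le40$ and $W/d\le20$, so the bracket is at most $-0.095$. We have $b_{ij}^r=\Phi(y)^rA(t_{ij})/(1+s_i)^r$ and $s_i\le4$. Put $g(s)=d(1-\ee^{-s/d})$, so that $g(\ell_i)=\tau_i/(1+s_i)$. Then
\[
\avg_j\,b_{ij}^r\le\Phi(y)^r\Big(g(\ell_i)^{r/2}-c\avg_j(t_{ij}-\tau_i)^2\Big).
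\]

\emph{Averaging over $i$.} On $[0,8]$, the function $g$ is concave, $0\le g\le8$ and $\ee^{-4}\le g'\le1$. Hence $(g^{r/2})''\le-c$ and $(\log g)''\le-c$. Let
\[
\kappa=\avg_{ij}(t_{ij}-\tau_i)^2+\avg_i(\ell_i-\ell)^2.
\]
Since $g$ is bounded, we obtain
\begin{equation}\label{eq:sym}
\avg_{ij}\,b_{ij}^r\le\Phi(y)^r\big(g(\ell)^{r/2}-c\kappa\big)\le\big(\Phi(y)^2g(\ell)\big)^{r/2}\,\ee^{-c\kappa}.
\end{equation}

\emph{The symmetric case.} Put $y_c=k\lambda_c\ee^{-\ell}\le4$. Since $y\le(1-\eps)y_c$, we have $\frac y{1+y}\le(1-\frac\eps5)\frac{y_c}{1+y_c}$. Therefore $\Phi(y)^2g(\ell)\le(1-\frac\eps5)\psi(\ell)$, where
\[
\psi(s)=\frac{d\,g(s)}{1+\ee^s/(k\lambda_c)}.
\]
The logarithm of the denominator is convex, so $(\log\psi)''\le-c$. At $\ell^*=d\log\frac d{d-1}$ we have $g=1$, $g'=\frac{d-1}d$ and $\ee^{\ell^*}/(k\lambda_c)=d-1$. Thus $\psi(\ell^*)=1$ and $\psi'(\ell^*)=0$, which gives $\psi(\ell)\le\ee^{-c(\ell-\ell^*)^2}$. Together with~\eqref{eq:sym},
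\[
\avg_{ij}\,b_{ij}^r\le\exp\big(-c(\eps+\kappa+(\ell-\ell^*)^2)\big).
\]
Finally, $\omega_{ij}-1=\frac{t_{ij}-\tau_i}{1+s_i}+g(\ell_i)-g(\ell^*)$, and $g$ is $1$-Lipschitz. So $\rho^2\le3(\kappa+(\ell-\ell^*)^2)$. Since $\eps\le1$ and $\rho\le8$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $x\in\mathbb R^\cE$ and let $z=(I+B)^{-1}x$. For a state $(K,e,v)$, define the remainder
\[
D=\Phi(y)\big(\gamma-z(e,v)\big).
\]
Write $z_{ij}=z(f_{ij},u_i)$ for all $dk$ pairs. Let $D_{ij}$ be the remainder of the state $(K_{ij},f_{ij},u_i)$ if $ij$ is present, and $0$ otherwise. The definition of $z$ says that $x_e=z(e,v)+\avg_{ij}z_{ij}$. Substituting this into~\eqref{eq:lin} gives
\begin{equation}\label{eq:rem}
D=-\avg_{ij}\,b_{ij}D_{ij}+\Phi(y)\avg_{ij}\,(1-\omega_{ij})z_{ij}.
\end{equation}

Let $U(e,v)$ be the maximum of $|D|$ over the finitely many states with incidence $(e,v)$. At this incidence put
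\[
a=\big(B(U^q)\big)^{1/q},\qquad \zeta=\big(B(|z|^q)\big)^{1/q}.
\]
Apply H\"older's inequality and Lemma~\ref{lem:stable} to the first term of~\eqref{eq:rem}. Apply Cauchy--Schwarz and $\Phi\le3$ to the second. With $c$ the constant of Lemma~\ref{lem:stable}, we get
\[
|D|\le(1-c\eps-c\rho^2)\,a+3\rho\zeta.
\]
If $a>3\zeta/(c\sqrt\eps)$, then
\[
3\rho\zeta\le c\rho^2a+\frac{9\zeta^2}{4ca}\le c\rho^2a+\frac{c\eps a}4,
\]
so $|D|\le(1-c\eps/2)a$. Otherwise $|D|\le a+24\zeta\le C\zeta/\sqrt\eps$. Neither bound depends on $K$. So at every incidence,
\[
U^q\le(1-c\eps/2)\,B(U^q)+(C/\sqrt\eps)^q\,B(|z|^q).
\]
Sum over all incidences. Since $B$ is doubly stochastic,
\begin{equation}\label{eq:U}
\|U\|_q\le C\eps^{-1/2-1/q}\|z\|_q\le C\eps^{-2/3}\|z\|_q.
\end{equation}

Now take any $K$ and any $e\in K$. Differentiating the second form of Lemma~\ref{lem:rec} gives
\[
\gamma_K(e)=x_e-\sum_{i=1}^{d+1}\avg_j\frac{y_{ij}\gamma_{ij}}{1+s_i}.
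\]
For a present pair, $|\gamma_{ij}|\le|z_{ij}|+U(f_{ij},u_i)/\Phi(y_{ij})$. Both $y_{ij}$ and $y_{ij}/\Phi(y_{ij})$ are at most $8/d$. Hence, setting $\gamma_K=0$ outside $K$,
\[
|\gamma_K|\le|x|+12\,\Pi S(|z|+U).
\]
By~\eqref{eq:U} and Lemma~\ref{lem:resolvent}, $\|\gamma_K\|_q\le C\eta^{-2}\eps^{-2/3}\|x\|_q$.

Finally, let $x$ be an eigenvector of $\mathrm{diag}(p)^{-1}\Cov(\sigma)$ for the eigenvalue $\chi_K(\lambda)$, extended by zero outside $K$. By~\eqref{eq:cov}, $\chi_K(\lambda)x_e=(1-p_e)\gamma_K(e)$ for all $e\in K$. Taking $\ell^q$ norms proves the lemma.
\end{proof}

\appendix

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:graph}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pad every edge to size $d+1$ with new vertices of degree one. This does not change the matchings. Take $d+1$ disjoint copies of the result. For each vertex $v$ of degree $j<k+1$, add $k+1-j$ parallel edges, each consisting of the $d+1$ copies of $v$. We obtain a regular hypergraph that contains the input as a sub-hypergraph. It is $\frac12$-frustrated because $k\ge2$. Theorem~\ref{thm:general} now gives relaxation time $O(m)$, since $\lambda\le6$.

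Every matching has probability at least $(\min\{1,\lambda\}/(1+\lambda))^m$. So the mixing time is $O(m^2\log(2+1/\lambda))$, for the input and for all its sub-hypergraphs. Delete the edges one at a time. Each ratio $Z(K-e)/Z(K)=1-p_e$ is at least $1/(1+\lambda)$ and can be estimated by sampling. Multiplying the estimates gives an FPRAS~\cite{JVV86}.
\end{proof}

\begin{remark*}
Conditioning on some of the $\sigma_e$ leaves the Gibbs measure of a sub-hypergraph. So the bound on $\chi$ gives spectral independence under all pinnings. For spin systems of bounded degree whose nonzero conditional marginals are bounded below, this implies mixing time $O(m\log m)$~\cite{CLV21}. These conditions hold when $k,d,\lambda$ are fixed.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Given the graph $G$, let $H$ have one vertex for each edge of $G$. For each vertex of $G$, let the $\Delta$ edges at that vertex form an edge of $H$. Then $H$ is regular with $k=1$ and $d=\Delta-1$, and its matchings are the independent sets of $G$. If $A_G$ is the adjacency matrix, then $\langle x,Sx\rangle=x^{\mathsf T}A_Gx$ and $\|x\|_2^2=\Delta\,x^{\mathsf T}x$. So $H$ is $\eta$-frustrated, and Theorem~\ref{thm:general} applies.
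\end{proof}

\section{Proof of Lemma~\ref{lem:thin}}\label{app:thin}

Draw $M\sim\mu_{K,\lambda}$ and give the edges independent uniform labels in $[0,1]$. Let $M_\theta$ consist of the edges of $M$ with label above $\theta$. Given $M_\theta$, the matching $M\setminus M_\theta$ has law $\mu_{K',\theta\lambda}$, where $K'$ consists of the edges of $K$ disjoint from those of $M_\theta$.

As $h\to0$, we have $M_{1-h}=\{e\}$ with probability $hp_e+O(h^2)$, and $|M_{1-h}|\ge2$ with probability $O(h^2)$. Hence for every $F$,
\begin{equation}\label{eq:inf}
\Var\big(\E[F\mid M_{1-h}]\big)=h\sum_e\frac{\Cov(F,\sigma_e)^2}{p_e}+O(h^2)\le h\chi(\lambda)\Var F+O(h^2).
\end{equation}
For the inequality, put $x_e=\Cov(F,\sigma_e)/p_e$. Then $\sum_ep_ex_e^2=\Cov(F,\sum_ex_e\sigma_e)$, and we apply Cauchy--Schwarz and the definition of $\chi$. The error terms here may depend on $H$, $F$ and $\lambda$.

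\paragraph{Part 1.}
The function $\chi$ is locally Lipschitz. It is a maximum of finitely many largest eigenvalues of symmetric matrices that depend smoothly on $\lambda$. Suppose it is differentiable at $\lambda$ and $\chi(\lambda)>1$. Choose $K$ and $X=\sum_ex_e\sigma_e$ with $\sum_ep_ex_e^2=1$ and $\Var X=\chi(\lambda)$. Applying the definition of $\chi$ to the conditional measures gives
\[
\E\,\Var(X\mid M_{1-h})\le\chi((1-h)\lambda)\ \E\sum_{e\in M\setminus M_{1-h}}x_e^2=(1-h)\,\chi((1-h)\lambda).
\]
Adding~\eqref{eq:inf}, we get $\chi(\lambda)\le(1-h)\chi((1-h)\lambda)+h\chi(\lambda)^2+O(h^2)$. Thus $\lambda\chi'\le\chi^2-\chi$. This also holds at points of differentiability with $\chi=1$, since $\chi'=0$ there. It says exactly that $(1-1/\chi)/\lambda$ has nonpositive derivative.

As $\lambda\to0$, the matrix $\mathrm{diag}(p)^{-1/2}\Cov(\sigma)\,\mathrm{diag}(p)^{-1/2}$ equals $I-\lambda(I+A_K)+O(\lambda^2)$. Here $A_K$ is the adjacency matrix of the intersection graph of $K$, which has degree at most $k(d+1)$. So the limit of $(1-1/\chi)/\lambda$ at $0$ is at most $k(d+1)$.

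\paragraph{Part 2.}
Let $V(\theta)=\E\,\Var(F\mid M_\theta)$. This is smooth on $(0,1]$, and $V(1)=\Var F$. Given $M_\theta$, we obtain $M_{(1-h)\theta}$ by adding each edge of $M\setminus M_\theta$ independently with probability $h$. Given $M_{(1-h)\theta}$, the set $M_\theta$ is independent of $M$. Applying~\eqref{eq:inf} to the conditional measures therefore gives $\theta V'(\theta)\le\chi(\theta\lambda)V(\theta)$.

For small $\theta$, the matching $M\setminus M_\theta$ equals $\{e\}$ with conditional probability $\theta\lambda+O(\theta^2)$ for each $e\in K'$. It has two or more edges with probability $O(\theta^2)$. Hence $V(\theta)/\theta\to\cD(F)$ as $\theta\to0$. Integrating the differential inequality for $V(\theta)/\theta$ from $0$ to $1$ proves the claim.\qed

\section{Sparse Hypergraphs}\label{app:sparse}

We prove Theorem~\ref{thm:sparse} by showing that $\Var F\le(4/\eps)\cD(F)$. Sparsity is preserved when edges are deleted, so the FPRAS then follows as in Appendix~\ref{app:main}.

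Call two edges \emph{parallel} if they have the same vertex set, and let $w(Y)=\lambda|Y|$ for a set $Y$ of edges. The hypotheses give the following bounds.
\begin{itemize}
\item For every edge, $w(N[e])\le6$.
\item If $e$ and $f$ are not parallel, then $w(N[e]\cap N[f])\le6\alpha$.
\item Every class of parallel edges has weight at most $6\alpha$. In particular $\lambda\le6\alpha$.
\end{itemize}
Moreover, every $x\in\mathbb R^\cE$ satisfies the Laplacian bound
\begin{equation}\label{eq:lap}
\sum_{\{e,f\}:\,e\cap f\ne\varnothing}(x_e-x_f)^2\le\sum_v(k+1)\sum_{e\ni v}x_e^2\le(k+1)(d+1)\sum_ex_e^2.
\end{equation}

\subsection{The Bochner identity}

Let $a_e(M)$ indicate that $M\cap N[e]=\varnothing$, in which case we call $e$ \emph{addable} to $M$. For addable $e$, put $\phi_e(M)=F(M+e)-F(M)$. Then $\cD(F)=\lambda\sum_e\E[a_e\phi_e^2]$. This is the Dirichlet form of the reversible generator
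\[
LF(M)=\lambda\sum_ea_e(M)\phi_e(M)-\sum_{e\in M}\phi_e(M-e).
\]
Let $L_e$ be the same generator for $\cE\setminus N[e]$. When $e$ is addable to $M$, direct subtraction gives
\[
LF(M+e)-LF(M)=L_e\phi_e(M)-\phi_e(M)-\lambda\sum_{f\in N[e]}a_f(M)\phi_f(M).
\]
Multiply by $-\lambda a_e\phi_e$, take expectations and sum over $e$. Given $a_e=1$, the matching has the Gibbs law of $\cE\setminus N[e]$. We obtain
\begin{equation}\label{eq:bochner}
\E(LF)^2=\cD(F)+\cD_2+\lambda^2\sum_e\sum_{f\in N[e]}\E[a_ea_f\phi_e\phi_f],
\end{equation}
where
\[
\cD_2=\lambda^2\sum_e\sum_{g\notin N[e]}\E\big[a_ea_g\,(\phi_e(M+g)-\phi_e(M))^2\big].
\]
In the last sum of~\eqref{eq:bochner}, the pairs within one parallel class add up to the expectation of a square. So it remains to bound from below the terms with $e,f$ not parallel.

\subsection{One pair of edges}

For each edge $e$, let $X_e(M)$ be the set of edges in $N[e]$ that are addable to $M\setminus N[e]$. Define
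\[
h_e(M)=w(X_e(M)),\qquad \Psi_e(M)=\frac{\phi_e(M\setminus N[e])}{\sqrt{Z(X_e(M))}}.
\]
Given $M\setminus N[e]$, the edge $e$ is addable with probability $1/Z(X_e(M))$. Hence $\E\Psi_e^2=\E[a_e\phi_e^2]$.

Fix two edges $e,f$ that meet and are not parallel, and let $W=N[e]\cup N[f]$. Condition on $M\setminus W=M_0$, and write $\E_0$ for the conditional expectation. Let $X$ be the set of edges in $W$ that are addable to $M_0$. Then $M\cap W$ has the Gibbs law of $X$. The event $a_ea_f=1$ is the event $M=M_0$, and has probability $1/Z(X)\ge\ee^{-12}$. Put
\[
x=\phi_e(M_0),\quad y=\phi_f(M_0),\quad s=h_e(M_0),\quad t=h_f(M_0),\quad h=\frac{s+t}2.
\]
We claim that
\begin{equation}\label{eq:elem}
-2xy\le\frac12\Big(\frac{x^2}s+\frac{y^2}t\Big)+\frac{\ee^{s+t}}{4\ee}\big(\ee^{-s/2}x-\ee^{-t/2}y\big)^2.
\end{equation}
We may assume $xy<0$. The first term on the right is then at least $|xy|/h$. The second is at least $\ee^{h-1}|xy|\ge h|xy|$. Their sum is at least $2|xy|$.

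Next, every $Y\subseteq W$ satisfies
\begin{equation}\label{eq:poisson}
w(Y)-C\alpha\le\log Z(Y)\le w(Y).
\end{equation}
To see this, add the edges of $Y$ one at a time. All marginals are at most $\lambda$, so adding $g$ multiplies $Z$ by a factor between $1+\lambda\max\{0,1-w(N[g]\cap W)\}$ and $1+\lambda$. We have $w(N[g]\cap W)\le12\alpha$ unless $g$ is parallel to $e$ or $f$, and those edges have total weight at most $12\alpha$. This proves~\eqref{eq:poisson}. In particular, $Z(X)\ge\ee^{s+t-C\alpha}$.

\begin{lemma}\label{lem:trace}
We have $\E_0(\Psi_e-\ee^{-s/2}x)^2\le C\alpha^2x^2+CG_{ef}$, where
\[
G_{ef}=\lambda\sum_{g\in N[f]\setminus N[e]}\E_0\big[a_ea_g\,(\phi_e(M+g)-\phi_e(M))^2\big].
\]
\end{lemma}

\begin{proof}
Let $I=M\cap(W\setminus N[e])$. Each value of $I$ has probability at most $\lambda^{|I|}$, so $\E_0(1+|I|)^2\le C$. The set $X_e(M)$ is obtained from $X_e(M_0)$ by removing the edges that meet $I$. These have weight at most $6\alpha|I|$. By~\eqref{eq:poisson},
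\[
\big|Z(X_e(M))^{-1/2}-\ee^{-s/2}\big|\le C\alpha(1+|I|).
\]
Since $Z(X_e(M))\ge1$, it remains to show that $\E_0(\phi_e(M_0+I)-x)^2\le CG_{ef}$.

Put $\Delta(J,g)=\phi_e(M_0+J+g)-\phi_e(M_0+J)$. Add the edges of $I$ to $M_0$ in a uniformly random order. A given step from $J$ to $J+g$ is used with probability at most $1/|I|$. By Cauchy--Schwarz,
\[
(\phi_e(M_0+I)-x)^2\le\sum_{J\subset I}\ \sum_{g\in I\setminus J}\Delta(J,g)^2.
\]
Multiply by $\lambda^{|I|}$ and sum over all matchings $I\subseteq X\setminus N[e]$. The result is at most
\[
\ee^6\sum_{J,g}\lambda^{|J|+1}\Delta(J,g)^2=\ee^6Z(X)\,G_{ef}\le CG_{ef}.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:trace} to both $e$ and $f$. By the triangle inequality in $L^2$,
\[
\big(\ee^{-s/2}x-\ee^{-t/2}y\big)^2\le(1+\sqrt\alpha)\,\E_0(\Psi_e-\Psi_f)^2+C\alpha^{3/2}(x^2+y^2)+\frac C{\sqrt\alpha}(G_{ef}+G_{fe}).
\]
Insert this into~\eqref{eq:elem} and divide by $Z(X)$. We get
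\begin{equation}\label{eq:pair}
\begin{aligned}
-2\,\E_0[a_ea_f\phi_e\phi_f]\le{}&\frac12\,\E_0\Big[a_ea_f\Big(\frac{\phi_e^2}{h_e}+\frac{\phi_f^2}{h_f}\Big)\Big]+\frac{1+C\sqrt\alpha}{4\ee}\,\E_0(\Psi_e-\Psi_f)^2\\
&+C\alpha^{3/2}\,\E_0[a_e\phi_e^2+a_f\phi_f^2]+\frac C{\sqrt\alpha}(G_{ef}+G_{fe}).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Average~\eqref{eq:pair} over $M_0$, multiply by $\lambda^2$, and sum over all unordered pairs $\{e,f\}$ that meet and are not parallel. The four terms on the right contribute as follows.
\begin{enumerate}
\item The first gives at most $\frac12\cD(F)$, because $\lambda\sum_{f\in N[e]}a_f=h_e$ whenever $a_e=1$.
\item The second gives at most $\frac12(1+C\sqrt\alpha)(1-\eps)\cD(F)$. This uses~\eqref{eq:lap} with $x_e=\Psi_e(M)$, the bound $\lambda(k+1)(d+1)\le2\ee(1-\eps)$, and $\E\Psi_e^2=\E[a_e\phi_e^2]$.
\item The third gives at most $C\alpha^{3/2}\cD(F)$.
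\item The fourth gives at most $C\sqrt\alpha\,\cD_2$. Indeed, a disjoint pair $(e,g)$ occurs in $G_{ef}$ only for $f\in N[e]\cap N[g]$, and this set has weight at most $6\alpha$.
\end{enumerate}
By~\eqref{eq:bochner},
\[
\E(LF)^2\ge\Big(\frac\eps2-C\sqrt\alpha\Big)\cD(F)+(1-C\sqrt\alpha)\cD_2\ge\frac\eps4\,\cD(F)
\]
once $\alpha$ is small enough. Taking $F$ to be an eigenfunction shows that every nonzero eigenvalue of $-L$ is at least $\eps/4$. Hence $\Var F\le(4/\eps)\cD(F)$.\qed

\begin{remark*}
The constant $2\ee$ is best possible for odd $k$. Take a $(d+1)$-regular bipartite graph of girth at least $6$, form the hypergraph used in the proof of Theorem~\ref{thm:graph}, and repeat each edge $(k+1)/2$ times, as in~\cite{SYZ19}. The result is $\frac1{d+1}$-sparse, and its matchings project to the hardcore model at activity $(k+1)\lambda/2$. This activity is in the non-uniqueness region when $\lambda>\frac{2k}{k+1}\lambda_c$. There, almost all regular bipartite graphs have an exponentially narrow bottleneck for single-site moves~\cite{MWW09,GSV16}, and a positive fraction of them have girth at least $6$. So the Glauber dynamics needs exponential time on some sparse instances.
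\end{remark*}

\end{document}
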